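# Completeness of unfolding: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murali, Peña, Jhala and Madhusudan state that unfolding recursive definitions, followed by quantifier-free reasoning, is complete for first-order validity whenever the definitions are provably acyclic. We show that this is false as stated: one terminating definition with nested recursion refutes it. We then prove the theorem under one additional hypothesis, that the ranks of recursive calls do not depend on values returned by the same recursion. This covers all non-nested definitions, as well as nesting in accumulator arguments. The proof uses Herbrand's theorem and three elementary lemmas, and it bounds the number of rounds of unfolding.

## 1. Previous work and new results

The procedure UQFR negates a universal goal and repeatedly unfolds the definition of every function application present. After each round it calls a quantifier-free solver. The main theorem of Murali, Peña, Jhala and Madhusudan [1, Theorems 3 and 4] says that UQFR proves every first-order valid goal in their fragment FLUID.

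Earlier completeness results concern sufficiently surjective catamorphisms [2], equational proofs [3], and a more liberal instantiation scheme over an uninterpreted sort [4]. The only proof I know of the FLUID theorem is the one in [1]. It builds a model of all rounds by compactness, repairs finitely many further applications with a recursive search procedure, and applies compactness again.

**That theorem cannot be proved at its stated strength, because it is false.** This paper proves the following two results. The terminology is defined in Sections 2 and 4.

**Theorem 1.** *There is a valid FLUID problem on which UQFR does not halt. It has two unary definitions in one stratum, and both terminate on the standard model.*

**Theorem 2.** *UQFR halts on every valid FLUID problem whose definitions have static ranks.*

Apart from static ranks, Theorem 2 keeps the full generality of [1]. It allows arbitrary background theories and universal goals, mutual recursion, any number of strata, and rank orders that are neither well-founded nor definable. It covers every provably acyclic example in [1].

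The idea of repairing function values in order of rank comes from [1]. The new observation is that *one repair costs at most one round of unfolding*. This lets us delete the unwanted instances from a Herbrand refutation one at a time, without building a model of the definitions.

## 2. Setting

We use many-sorted first-order logic with equality and if-then-else, written $\mathrm{ite}$. Quantifier-free formulas are treated as terms of the two-element sort Bool.

The signature consists of *base* symbols and *defined* symbols. The theory $T$ is any set of sentences over the base symbols. In [1], it axiomatizes the combined theory of the datatypes and background sorts. The set $\mathit{DEF}$ contains one definition
$$\forall \bar x.\; D(\bar x)=\rho_D(\bar x)$$
for each defined symbol $D$, with a quantifier-free body $\rho_D$. An *application* is a term $u=D(\bar t)$ with $D$ defined. Its *unfolding* $\mathrm{def}[u]$ is the formula $D(\bar t)=\rho_D(\bar t)$.

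**Strata and ranks.** Each defined symbol $D$ has a stratum in $\mathbb N$, and $\rho_D$ mentions no higher stratum. Let $T_i$ be $T$ together with the definitions of all strata below $i$.

Each $D$ also has a *rank term* $r_D(\bar x)$, built from base symbols and symbols of lower strata. In [1] this is $\mathit{Rank}_D(\bar x)$, or the argument itself in stratum 0. In each model of $T$, the sorts of ranks carry strict partial orders $<$ that do not depend on the interpretation of the defined symbols. Ranks of different sorts are incomparable.

**FLUID.** The *path condition* of a subterm occurrence is the conjunction of the tests, or negated tests, that select the ite-branches containing it. The definitions are *provably acyclic* if
$$T_i\models \forall\bar x\,\big(\psi\to r_G(\bar t)<r_D(\bar x)\big)\tag{A}$$
whenever $G$ and $D$ have stratum $i$ and $G(\bar t)$ occurs in $\rho_D$ with path condition $\psi$.

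A *FLUID problem* consists of provably acyclic definitions and a universal sentence $\varphi$. It is *valid* if $T\cup\mathit{DEF}\models\varphi$. The definitions in [1] are also required to terminate on the standard model. Theorem 2 does not need this.

**UQFR.** Let $\Phi_0$ consist of the ground formula obtained by Skolemizing $\neg\varphi$, and put
$$\Phi_{n+1}=\Phi_n\cup\{\mathrm{def}[u] : u\text{ is an application occurring in }\Phi_n\}.$$
Under the assumptions of [1] on the solver, UQFR halts and reports validity exactly when some $T\cup\Phi_n$ is unsatisfiable.

## 3. The counterexample

**Proof of Theorem 1.** Let $T$ be the combined theory of lists and linear integer arithmetic. Define a predicate $p$ and a function $f$ on the integers, where $y$ abbreviates the term $f(x-1)$:
$$
\begin{aligned}
p(x)&=\mathrm{ite}\big(x\le 0,\ \mathit{True},\ p(x-1)\big),\\
f(x)&=\mathrm{ite}\Big(x\le0,\ x,\ \mathrm{ite}\big(y<x,\ \mathrm{ite}(\neg p(y)\wedge f(y)=y,\ y,\ x),\ x\big)\Big).
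\end{aligned}
$$
The goal is $\varphi=\forall x.\,p(x)$.

*The problem is in FLUID.* Put both symbols in stratum 0, with the identity as rank. The applications $p(x-1)$ and $f(x-1)$ have argument less than $x$. The applications $p(y)$ and $f(y)$ have $y<x$ in their path conditions. So (A) holds. On $\mathbb Z$, both functions return at once when $x\le0$ and otherwise recurse on smaller integers, so both terminate. Nested applications such as $f(y)$ are permitted by [1, Section 3.2 and Definitions 2–4].

*The problem is valid.* Work in any model of $T\cup\mathit{DEF}$, and call $a$ *bad* if $\neg p(a)$. The two definitions, instantiated at $a$, give:

- **(P)** If $a$ is bad, then $a>0$ and $a-1$ is bad.
- **(F)** If $a$ is bad and $b=f(a)$, then $b$ is bad, $b\le a$, and $f(b)=b$.

For (F), the body of $f$ either returns $a$, in which case the three assertions are immediate, or returns $y$ after testing them.

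Suppose that $c$ is bad, and put $e=f(c)$.

1. By (F) at $c$, the element $e$ is bad and $f(e)=e$.
2. By (P) at $e$, we have $e>0$, and $e-1$ is bad.
3. By (F) at $e-1$, the element $b=f(e-1)$ is bad, $b<e$, and $f(b)=b$.
4. The definition of $f$ at $e$ now gives $f(e)=b<e$, contradicting step 1.

So no element is bad, and $\varphi$ holds.

*UQFR does not halt.* The set $\Phi_n$ consists of $\neg p(c)$ and the unfoldings of $p(c-j)$ for $0\le j<n$. It is satisfied over the standard integers by taking $c=n+1$ and interpreting $p(x)$ as $x\le 0$. ∎

**Where the earlier proof fails.** The finite repair lemma [1, Lemma 1] implies that if the sets $\Phi_n$ are jointly satisfiable, they remain so after finitely many further unfoldings are added. Here they are jointly satisfiable by compactness. Yet steps 1–4 refute $\neg p(c)$ from the unfoldings of just
$$f(c),\qquad p(f(c)),\qquad f(f(c)-1),\qquad f(f(c)).$$
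The proof of that lemma treats each application as naming a fixed place at which to repair a function. But repairing $f(c)$ can change the places named by the other three terms.

**Two variations.** The goal may mention $f$. Take $\forall x\,(p(x)\wedge f(0)=0)$, and interpret $f$ as the identity in the model above. All the additional unfoldings are at arguments $\le0$, where they hold.

The recursion may also be on lists. Replace $x\le0$ by $\mathit{isNil}(x)$, replace $x-1$ by $\mathit{tail}(x)$, and compare lists by length. Put $f$ in stratum 1 with rank $\mathit{length}$. The same proof applies.

**Origin of the example.** The predicate $p$ is the predicate $\mathit{std}$ of [1, Theorem 7]. There it is paired with a circular, liar-like definition that lies outside FLUID. Our $f$ obtains a contradiction without circularity, in the spirit of Yablo's paradox [5].

## 4. Static ranks

In the counterexample, the rank of the call $f(f(x-1))$ is a value returned by the recursion itself. We exclude this dependence.

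Fix a stratum $i$. Call its symbols *$i$-symbols* and their applications *$i$-applications*. Two structures are *variants* if they differ only in the interpretation of $i$-symbols. For a set $\Gamma$ of quantifier-free formulas and an $i$-symbol $D$, put
$$
\begin{aligned}
U(\Gamma)&=\Gamma\cup\{\mathrm{def}[u]: u\text{ is an $i$-application occurring in }\Gamma\},\\
E^D_n(\bar x)&=U^n\big(\{\mathrm{def}[D(\bar x)]\}\big).
\end{aligned}
$$
Thus $E_n^D(\bar x)$ is a finite set of unfoldings.

**Definition.** Stratum $i$ has *static ranks* if, for every $i$-application $G(\bar t)$ occurring in some $E^D_n(\bar x)$, the value of $r_G(\bar t)$ at any assignment to $\bar x$ is unchanged when a model of $T_i$ is replaced by a variant. The definitions have static ranks if every stratum does.

The following test is usually enough.

**Proposition 3.** *Suppose that some argument positions of each $i$-symbol are marked so that:*

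1. *in models of $T_i$, each rank $r_D(\bar x)$ depends only on the marked arguments;*
2. *in each body of stratum $i$, the marked arguments of $i$-applications contain no $i$-symbol and no unmarked parameter.*

*Then stratum $i$ has static ranks.*

*Proof.* By condition 1, it suffices to show that the marked arguments of $i$-applications in $E_n^D(\bar x)$ contain no $i$-symbol. For $n=0$ this follows from condition 2. For the inductive step, an $i$-application in $\mathrm{def}[G(\bar t)]$ either is a subterm of $G(\bar t)$ or arises by substituting $\bar t$ into an $i$-application in $\rho_G$. In the first case the induction hypothesis applies. In the second, condition 2 says that only marked members of $\bar t$ enter its marked arguments, so these again contain no $i$-symbol. ∎

Marking every position covers all *non-nested* definitions: those in which no same-stratum call occurs inside an argument of another. Recursive calls may still occur in tests and inside arguments of lower-stratum functions. This includes every provably acyclic example in [1], with $\mathit{extend}$ placed in a stratum below $\mathit{rev}$.

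Marking only the first position covers nested definitions such as the following, ranked by the size of $t$:
$$\mathit{flat}(t,a)=\mathrm{ite}\Big(\mathit{isLeaf}(t),\ a,\ \mathit{flat}\big(\mathit{left}(t),\mathit{Cons}(\mathit{key}(t),\mathit{flat}(\mathit{right}(t),a))\big)\Big).$$

## 5. Proof of Theorem 2

We use one classical result.

**Herbrand's theorem** (see [6]). *Suppose that every sort has a ground term. If a set of universal sentences is unsatisfiable, then so is some finite set of their ground instances.*

Skolemize $T$ and add a constant of each sort, counting all new symbols as base symbols. This preserves the hypotheses and does not affect whether $T\cup\Phi_n$ is satisfiable. So we may assume that every $T_i$ is universal.

Fix a stratum $i$. A *call* in a model $M$ of $T_i$ is a pair $(D,\bar a)$ of an $i$-symbol and a tuple of elements. It has a *rank* $r_D^M(\bar a)$, a *value* $D^M(\bar a)$, and a *body value* $\rho_D^M(\bar a)$. It is *correct* if its value equals its body value. Thus $M\models\mathrm{def}[D(\bar t)]$ exactly when the call $(D,\bar t^M)$ denoted by $D(\bar t)$ is correct.

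To *reset* a rank $r$ is to overwrite, simultaneously, the value of every call of rank $r$ with its current body value. A reset produces a variant. It preserves $T_i$ and the rank of every call, because neither $T_i$ nor the rank terms of $i$-symbols mention an $i$-symbol.

**Lemma 4 (a reset costs one round).** *Let $\Gamma$ be ground and $M\models T_i\cup U(\Gamma)$. A reset of $M$ preserves the value of every term occurring in $\Gamma$. In particular, the resulting structure satisfies $\Gamma$.*

*Proof.* Use induction on the term. Its arguments keep their values, so the only case to check is an $i$-application $u$. It denotes the same call before and after the reset. That call is correct in $M$, because $\mathrm{def}[u]\in U(\Gamma)$. A reset does not change the value of a correct call. ∎

**Lemma 5 ($k$ resets repair $k$ ranks).** *Let $M\models T_i$, and let $R$ be a set of $k$ ranks. Some sequence of $k$ resets makes every call with rank in $R$ correct.*

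*Proof.* We first show that the body value of a call $(D,\bar a)$ of rank $r$ depends only on the values of calls of rank $<r$. Let $N,N'$ be variants of $M$ that agree on those calls. By structural induction, every subterm occurrence in $\rho_D$ whose path condition holds in $N$ at $\bar a$ has the same value in $N$ and $N'$:

- For an ite, apply the induction hypothesis to the test and then to the selected branch.
- For an $i$-application, the arguments agree by induction, and the call they determine has rank $<r$ by (A).
- Variables and all other symbols have the same interpretation in both structures.

In particular this applies to $\rho_D$ itself.

Now list $R$ as $r_1,\dots,r_k$ so that $r_j<r_l$ implies $j<l$, and reset in this order. Step $j$ gives each call of rank $r_j$ its body value, and no later step changes its value. None of $r_j,\dots,r_k$ is below $r_j$, so steps $j,\dots,k$ do not change its body value either. ∎

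**Lemma 6 (one instance can be traded for more rounds).** *Let $\Gamma$ be ground. Let $u=D(\bar t)$ be a ground $i$-application such that every $i$-application occurring in $\bar t$ occurs in $\Gamma$. Let $n\ge0$ and $k=|E_n^D(\bar x)|$. If $T_i\cup U^{n+k}(\Gamma)$ is satisfiable, then so is $T_i\cup U^n(\Gamma\cup\{\mathrm{def}[u]\})$.*

*Proof.* An $i$-application in $E_m^D(\bar t)$ either is a substitution instance of one in $E_m^D(\bar x)$, or occurs in $\bar t$ and hence in $\Gamma$. Induction on $n$ therefore gives
$$U^n(\Gamma\cup\{\mathrm{def}[u]\})\subseteq U^n(\Gamma)\cup E^D_n(\bar t).$$
We find a model of $T_i$ that satisfies the right side.

Write $E_n^D(\bar x)=\{\mathrm{def}[v_1(\bar x)],\dots,\mathrm{def}[v_k(\bar x)]\}$. Take $M\models T_i\cup U^{n+k}(\Gamma)$, and let $R$ be the set of ranks of the calls denoted in $M$ by $v_1(\bar t),\dots,v_k(\bar t)$. By Lemma 5, at most $k$ resets give a variant $M'$ in which every call with rank in $R$ is correct.

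Apply Lemma 4 at each reset, first to $U^{n+k-1}(\Gamma)$, then to $U^{n+k-2}(\Gamma)$, and so on. It follows that $M'\models U^n(\Gamma)$ and that all terms occurring in $\Gamma$ keep their values. Hence $\bar t$ keeps its value too.

Since ranks are static, the call denoted by $v_j(\bar t)$ in $M'$ still has its rank in $R$. It is therefore correct, and so $M'\models E_n^D(\bar t)$. ∎

**Proof of Theorem 2.** By validity, $T\cup\mathit{DEF}\cup\Phi_0$ is unsatisfiable. A Herbrand refutation uses finitely many strata, so $T_s\cup\Phi_0$ is unsatisfiable for some $s$. Since $T_0=T$, it suffices to prove the following for each $i$:

> If $T_{i+1}\cup\Phi_m$ is unsatisfiable, then $T_i\cup\Phi_{m'}$ is unsatisfiable for some $m'$.

By Herbrand's theorem there are ground $i$-applications $u_1,\dots,u_h$ such that $T_i\cup\Gamma_h$ is unsatisfiable, where
$$\Gamma_j=\Phi_m\cup\{\mathrm{def}[u_1],\dots,\mathrm{def}[u_j]\}.$$
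Enlarge the list to include all $i$-applications that are subterms of its members, and sort it by increasing size. Then every $i$-application in the arguments of $u_j$ occurs in $\Gamma_{j-1}$.

By Lemma 6, if $T_i\cup U^n(\Gamma_j)$ is unsatisfiable for some $n$, then $T_i\cup U^{n'}(\Gamma_{j-1})$ is unsatisfiable for some $n'$. Start with $j=h$ and $n=0$, and descend to $j=0$. We find that $T_i\cup U^n(\Phi_m)$ is unsatisfiable for some $n$. Finally, $U^n(\Phi_m)\subseteq\Phi_{m+n}$. ∎

## 6. Comparison and scope

**What has been removed.** The proof needs no model of infinitely many rounds, no computational closure to protect from repairs, and no recursive search procedure with its termination argument. It also needs no second compactness argument to merge the repairs. After Herbrand's theorem, every step is a finite induction. Strata need no separate repair argument, since the lower definitions are simply part of $T_i$.

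**A bound on the number of rounds.** Suppose that there is one stratum, with static ranks and at most $b$ applications in each body. Each unfolding introduces at most $b$ new applications, so $|E_n^D(\bar x)|\le 1+b+\dots+b^n$. Put
$$g(n)=n+1+b+\dots+b^n.$$
Suppose that $T\cup\Phi_0$ is refuted by a set of ground unfoldings containing $h$ distinct applications. Each use of Lemma 6 replaces $n$ by at most $g(n)$, so UQFR halts by round $g^h(0)$, where $g^h$ is the $h$-fold iterate. For $b=1$ this is $2^h-1$. The argument in [1] gives no explicit bound.

**What is not claimed.** Theorem 1 shows that the hypothesis of static ranks cannot simply be dropped. I do not claim that it is necessary for each individual set of definitions. For example, Ackermann's function with its lexicographic rank does not have static ranks, and this paper does not decide whether UQFR is complete for it.
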